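\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{longtable,booktabs}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ul}{\underline}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill\quad$\triangleleft$}

\begin{document}

\title[The $C_2$-equivariant $K(1)$-local sphere by reciprocity]{The $C_2$-equivariant $K(1)$-local sphere by Frobenius reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

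\begin{abstract}
We give a short proof of Balderrama's description of the $RO(C_2)$-graded Green functor $\ul{\pi}_\star L_{KU_{C_2}/(2)}S_{C_2}$, and correct one of its relations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the sign representation of $C_2$. The groups $\pi_{c+w\sigma}S_{C_2}$, studied by Araki and Iriye \cite{AI} and by many others since, form the $RO(C_2)$-graded analogue of the stable stems. Nonequivariantly, the part of the $2$-primary stable stems visible to $K$-theory is recorded by the sphere $S_{K(1)}$ of Bousfield and Ravenel \cite{Bou,Rav}. Its equivariant counterpart is $L_{KU_{C_2}/(2)}S_{C_2}$, whose coefficients, with all products, restrictions, and transfers, were determined by Balderrama \cite{Bal}.

Several neighboring computations have followed. Belmont, Isaksen, and Kong \cite{BIK} treat a connective $\mathbb{R}$-motivic analogue using the effective slice spectral sequence, Li \cite{Li} finds the $\Z$-graded Mackey functors for finite abelian groups, and Huang \cite{Hua} handles $C_p$ for odd $p$. To our knowledge, \cite{Bal} remains the only derivation of the $RO(C_2)$-graded ring. Here we give a simpler one.

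\begin{theorem}\label{thm:main}
The Green functor $\ul{\pi}_\star L_{KU_{C_2}/(2)}S_{C_2}$ is as described in Section \ref{sec:tables}. Its groups and restrictions are given by Table \ref{tab:add}, its products by Table \ref{tab:prod}, and its transfers by Table \ref{tab:tr}.
\tqed
\end{theorem}

\begin{rmk}\label{rmk:correction}
We use the generators of \cite{Bal}, and our tables agree with the tables there except in one entry. The relation $\mu_0^2\mu_{a,2b}=4\xi_{a,2b+1}$ of \cite[Lemma 4.2.14]{Bal} is true only when $a+b$ is even. In general
\[
\mu_0^2\mu_{a,2b}=4\xi_{a,2b+1}+4(a+b)\,\omega_0\eta_0\xi_{a,2b+1}.
\]
See Lemma \ref{lem:cube} and Remark \ref{rmk:example}.
\tqed
\end{rmk}

As in \cite{Bal}, the problem is one of Borel cohomology. For a spectrum $X$, let $b(X)=F(EC_{2+},X)$, where $C_2$ acts trivially on $X$. The following is an instance of a result of Carrick \cite{Car}.

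\begin{lemma}\label{lem:loc}
$L_{KU_{C_2}/(2)}S_{C_2}\simeq b(S_{K(1)})$.
\end{lemma}
\begin{proof}
The geometric fixed points of $KU_{C_2}$ are $KU[\frac12]$, so those of $KU_{C_2}/(2)$ vanish. Hence a $C_2$-spectrum $Y$ is $KU_{C_2}/(2)$-acyclic exactly when its underlying spectrum is $K(1)$-acyclic. This makes $S_{C_2}\to b(S_{K(1)})$ a $KU_{C_2}/(2)$-equivalence. Its target is local, since $[Y,b(S_{K(1)})]=[Y_{hC_2},S_{K(1)}]=0$ for acyclic $Y$.
\end{proof}

The fiber sequence $S_{K(1)}\to KO_2^\wedge\to KO_2^\wedge$ now gives the answer up to extensions, and the difficulty lies in those extensions. In \cite{Bal} they are settled individually. The tools are $K(1)$-local cell structures on stunted projective spectra, the exotic element of the Picard group, the $\tau$-self maps coming from James periodicity, and the $\mathbb{R}$-motivic stable stems. The transfers are then computed from the products.

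We use none of these tools, and we compute the transfers first. The starting point is that the Burnside class $h=[C_2]$ is both the transfer $\tr(1)$ and the expression $2-\rho\eta_0$. On an element $x$ of order two, Frobenius reciprocity therefore reads
\[
\rho\eta_0\cdot x=\tr(\res x),
\]
which computes an equivariant product from nonequivariant data. Cancelling $\eta_0$ from this identity determines the one subtle transfer. Reciprocity and cancellation of $\rho$ then lead to the hidden products. The exception is the family of cubes $\mu_0^2\mu_{a,b}$, for which the Wood cofiber sequence gives a single formula. We also obtain the coefficients of $b(KO_2^\wedge)$ without a spectral sequence.

We keep from \cite{Bal} the grading, the names of the generators, and the use of the fiber sequence above. We also keep the technique of testing a relation after multiplying by a class that acts injectively, and several short exactness arguments, which are attributed where they occur. No result of \cite{Bal} is assumed.

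\subsection{Conventions and notation}

\subsubsection{Localization}
From now on $S$ is the $K(1)$-local sphere at the prime $2$, and $KO$ and $KU$ are $2$-complete.

\subsubsection{Bigrading}
We write $\pi_{s,c}=\pi_{c+w\sigma}$, where $w=s-c$. We call $s$ the stem, $c$ the coweight, and $w$ the weight. The part of $\pi_{*,*}b(X)$ of weight $w$ is the homotopy of the spectrum $F(P_w,X)$, where $P_w=(S^{w\sigma})_{hC_2}$.

\subsubsection{Restriction and transfer}
Let $\rho\in\pi_{-1,0}S_{C_2}$ be the inclusion $S^0\to S^\sigma$. The cofiber sequence $C_{2+}\to S^0\to S^\sigma$ gives exact sequences
\begin{equation}\label{eq:les}
\pi_{s,c+1}b(X)\xrightarrow{\res}\pi_sX\xrightarrow{\tr_c}\pi_{s,c}b(X)\xrightarrow{\rho}\pi_{s-1,c}b(X)\xrightarrow{\res}\pi_{s-1}X.
\end{equation}
If $X$ is a commutative ring spectrum and $x$ has coweight $c'$, Frobenius reciprocity says
\begin{equation}\label{eq:frob}
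x\cdot\tr_c(y)=\tr_{c+c'}(\res(x)\,y).
\end{equation}
The Weyl group acts on $\pi_sX$ by $(-1)^w$. Restrictions from and transfers into odd weight are thus killed by $2$, so that no signs are needed in \eqref{eq:frob}. With $h=\tr_0(1)$, the commutation rule is $xx'=(-1)^{cc'}(1-h)^{ww'}x'x$; see \cite{Dug}.

\subsubsection{The Hopf maps}
Let $\mu_0\in\pi_{1,1}S_{C_2}$ be the ordinary Hopf map. Let $\eta_0\in\pi_{1,0}S_{C_2}$ be the Hopf map $S(\mathbb{C}^2)\to\mathbb{C}P^1$ with the conjugation action, its sign chosen so that it has degree $2$ on fixed points. Both restrict to the ordinary Hopf map, which we also call $\mu_0$.

The elements $\rho\eta_0$ and $2-h$ of the Burnside ring both have degree $0$, and degree $2$ on fixed points, so they are equal. By \eqref{eq:frob} and \eqref{eq:les} we have $h\rho=0$ and $h\eta_0=\tr_0(\res\mu_0)=0$. Thus $\rho$, $\eta_0$, and $\mu_0$ are central, and
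\begin{equation}\label{eq:delta}
\delta:=\rho\eta_0=2-h\quad\text{satisfies}\quad \delta\rho=2\rho,\quad\delta\eta_0=2\eta_0,\quad\delta^2=2\delta.
\end{equation}

\subsubsection{Classical input}\label{sssec:input}
Fix $k\in\Z_2^\times$ generating $\Z_2^\times/\{\pm1\}$ topologically, for instance $k=3$, and write $\psi$ for the Adams operation $\psi^k$. We use the following facts.
\begin{enumerate}
\item $\pi_*KU=\Z_2[\beta^{\pm1}]$ with $\psi\beta=k\beta$, and $\pi_*KO=\Z_2[\mu,\alpha,\beta^{\pm4}]/(2\mu,\mu^3,\mu\alpha,\alpha^2-4\beta^4)$. Here $\mu$ is the image of $\mu_0$, and $\alpha$ complexifies to $2\beta^2$.
\item If $C$ is the cofiber of $\mu_0$, then $KO\otimes C\simeq KU$ (Wood; see \cite{Mat}).
\item For $X=KO$ or $KU$, the $X^*$-module $X^*BC_2$ is free on $1$ and the sign line bundle $\sigma$, and $h=1+\sigma$ \cite{AS}.
\item Complex bundles are $KU$-orientable, and spin bundles are $KO$-orientable \cite{ABS}.
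\item There is a fiber sequence $S\to KO\xrightarrow{\psi-1}KO$ \cite{Bou,Rav}.
\item The Moore spectrum $M=S/(2)$ has a $K(1)$-local equivalence $A\colon\Sigma^8M\to M$ \cite{Ada66}. We fix one.
\end{enumerate}

\section{Real \texorpdfstring{$K$}{K}-theory}

This section describes $K_{s,c}=\pi_{s,c}b(KO)$ and the action of $\psi$ on it. The results are known: see \cite{Ada62} for the groups, and \cite{GHIR,Bal,Bal22} for the ring.

\subsection{The coefficient ring}

Let $\tau^{-2}\in\pi_{0,-2}b(KU)$ be the Thom class of $2\sigma=\sigma\otimes\mathbb{C}$. It is a unit restricting to $1$, and the associated Euler class is
\begin{equation}\label{eq:euler}
\rho^2\beta\tau^{-2}=1-\sigma=\delta.
\end{equation}
The bundle $4\sigma$ is spin, and complexification is an isomorphism in degree $(0,0)$. So after multiplying a $KO$-Thom class by a unit, we obtain a unit $\tau^4\in K_{0,4}$ that complexifies to $(\tau^2)^2$. Put
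\[
v=\beta^4\tau^{-8}\in K_{8,0},\qquad e_{a,b}=v^a\tau^{4b}\in K_{8a,4b},\qquad\gamma=\alpha\tau^{-4}\in K_{4,0},\qquad t=\tr_2(1)\in K_{0,2}.
\]
The $e_{a,b}$ are units, so it suffices to describe $K_{s,c}$ for $s$ modulo $8$ and $c$ modulo $4$.

\begin{prop}\label{prop:K}
There is a unique $t'\in K_{4,2}$ restricting to $\alpha$. The groups $K_{s,c}$ have the following bases, in which multiples of $\mu$ generate copies of $\Z/2$ and the other entries generate copies of $\Z_2$.
\[
\begin{array}{c|cccccccc}
c\backslash s&-3&-2&-1&0&1&2&3&4\\\hline
0&\rho^3&\rho^2&\rho&1,\ \delta&\eta_0&\eta_0^2&\eta_0^3&\gamma,\ \delta\gamma\\
1&\cdot&\cdot&\cdot&\rho\mu&\mu,\ \delta\mu&\eta_0\mu&\cdot&\cdot\\
2&\cdot&\cdot&\cdot&t&\rho\mu^2&\mu^2,\ \delta\mu^2&\eta_0\mu^2&t'\\
3&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
The ring $K_{*,*}$ is commutative. In it, $\mu$ annihilates $\rho^2$, $\eta_0^2$, $\mu^2$, $\gamma$, $t$, and $t'$, and
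\begin{gather}
\rho\gamma=\eta_0^3,\qquad\eta_0\gamma=\rho^3v,\qquad\delta\gamma=\eta_0^4=\rho^4v,\label{eq:K1}\\
\rho t=0,\qquad\eta_0t=\rho\mu^2,\qquad\rho t'=\eta_0\mu^2,\qquad\eta_0t'=0,\label{eq:K2}\\
t^2=2h\tau^4,\qquad t\gamma=2t',\qquad tt'=h\gamma\tau^4.\label{eq:K3}
\end{gather}
\end{prop}
\begin{proof}
By $\tau^4$-periodicity there are four weights to consider. Weight $0$ is $\pi_*KO\{1,\delta\}$. In this weight, restriction is surjective with kernel $\pi_*KO\{\delta\}$, and the transfer is injective with image $\pi_*KO\{h\}$. By \eqref{eq:les}, weight $1$ is therefore free over $\pi_*KO$ on $\eta_0$, and weight $-1$ is free on $\rho$. The same holds for $KU$. Next, $F(P_2,KO)$ is the fiber of the restriction $F(P_1,KO)\to\Sigma^{-1}KO$, a map of free $KO$-modules sending $\eta_0$ to $\mu$. By Wood's theorem this fiber is $\Sigma^{-2}KU$. So weight $2$ has a copy of $\Z_2$ in each even coweight, and nothing else.

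We identify the four generators in weight $2$ modulo $4$ using \eqref{eq:les}.
\begin{itemize}
\item $\rho^2$ generates $K_{-2,0}$, because $\pi_{-2}KO=0$.
\item $\eta_0^2$ generates $K_{2,0}$, because $\rho K_{2,0}=2K_{1,0}$ and $\rho\eta_0^2=2\eta_0$.
\item $t$ generates $K_{0,2}$, because $K_{-1,2}=0$.
\item $\res\colon K_{4,2}\to\pi_4KO$ is bijective, because $K_{5,2}=K_{4,1}=0$.
\end{itemize}

Coweight $0$ is torsion-free, so it embeds into $\pi_{*,0}b(KU)$. There $\rho$ is injective in stem $1$, and \eqref{eq:euler} gives $\eta_0=\rho\beta\tau^{-2}$. Together with $\gamma=2\beta^2\tau^{-4}$ and \eqref{eq:delta}, this gives \eqref{eq:K1} and completes the table. Commutativity holds because odd weights are killed by $h$ and odd coweights by $2$. The products with $\mu$ listed above, and $\eta_0t'$, lie in zero groups.

We have $\rho t=0$ since $t$ is a transfer. The class $\rho\mu^2$ is killed by $\rho$, as $K_{0,2}$ is torsion-free. It is therefore a transfer, necessarily $\tr_2(\mu)=\eta_0t$. As observed in \cite{Bal}, $\eta_0\mu^2$ restricts into $\pi_3KO=0$, so it equals $\rho t'$. Finally, $t\gamma=2t'$ can be checked after restriction, and the rest of \eqref{eq:K3} is \eqref{eq:frob}.
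\end{proof}

\subsection{The Adams operation}

The ring $\Z_2[\delta]=K_{0,0}$ embeds in $\Z_2\times\Z_2$ by setting $\delta=0$ and $\delta=2$. For $m,n\in\Z$, let
\[
\theta_{m,n}=k^{2m}+\tfrac12(k^{2n}-k^{2m})\delta
\]
be the element with components $(k^{2m},k^{2n})$. Note that $\theta_{m,n}\equiv1\pmod4$.

\begin{lemma}\label{lem:psi}
The operation $\psi$ acts on $K_{4m,4n}$ by $\theta_{m,n}$, and on the other groups of coweight $4n$ by $k^{2n}$. It acts on $K_{4m,4n+2}$ by $k^{2m}$, and it fixes all multiples of $\mu$.
\end{lemma}
\begin{proof}
In $b(KU)$, write $\psi(\tau^2)=\lambda\tau^2$ with $\lambda\in\Z_2[\delta]$. Restriction shows that the first component of $\lambda$ is $1$. As $\psi$ fixes $\rho$ and $\delta$, equation \eqref{eq:euler} shows that the second is $k$. Now $K_{4m,4n}$ embeds in $\Z_2[\delta]\cdot\beta^{2m}\tau^{4n-4m}$, which gives the first claim. The second follows because $\delta$ acts as $2$ on $\rho$ and $\eta_0$. The third is checked after restriction, and the last holds because $\psi e_{a,b}\equiv e_{a,b}\pmod 4$.
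\end{proof}

Let $j_n$ be the $2$-adic valuation of $k^{2n}-1$, which is that of $8n$. We read $2^{j_0}$ and $2^{j_0-1}$ as $0$. Define the unit
\[
u_{m,n}=2^{j_m-j_{n-m}}\,\frac{k^{2n}-k^{2m}}{k^{2m}-1},
\]
with $u_{m,n}=1$ if $m=0$ or $m=n$. Writing $x=1$ and $y=\delta$, the cokernel of $\theta_{m,n}-1$ on $\Z_2[\delta]$ is
\[
E_{m,n}=\Z_2\{x,y\}\big/\bigl((k^{2m}-1)x+\tfrac12(k^{2n}-k^{2m})y,\ (k^{2n}-1)y\bigr).
\]
For $m\neq 0$, the first relation is a unit multiple of $2^{j_m}x+2^{j_{n-m}-1}u_{m,n}y$. The kernel of $\theta_{m,n}-1$ is everything if $m=n=0$. It is $\Z_2\{h\}$ if $m=0\neq n$, it is $\Z_2\{\delta\}$ if $n=0\neq m$, and it is zero otherwise.

\section{Some preliminaries}

We recall $\pi_*S$, together with the periodicity used to name its generators, and then record a lemma on boundary maps.

\subsection{The nonequivariant sphere and Adams periodicity}\label{ssec:classic}

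Write $[-]\colon\pi_{n+1}KO\to\pi_nS$ for the boundary map, and put $\rho_a=[\beta^{4a}]$ and $\xi_a=[\alpha\beta^{4a}]$. The fiber sequence gives $\pi_{8a-1}S=\Z_2/2^{j_{2a}}\{\rho_a\}$.

Let $i\colon S\to M$ and $q\colon M\to\Sigma S$ be the usual maps. Let $X$ be $K(1)$-local, and let $x\in\pi_nX$ be killed by $2$. For $a\in\Z$, choose an extension $\tilde x\colon\Sigma^nM\to X$ and set
\[
\cA^ax=\tilde x\circ A^a\circ i\in\pi_{n+8a}X.
\]
This is again killed by $2$. Up to the choices made, $\cA^a$ is natural in $X$ and $\cA^a\cA^b=\cA^{a+b}$.

\begin{lemma}\label{lem:per}
The class $\cA^ax$ is well defined modulo $2\pi_{n+8a}X$. If $X$ is a $KO$-module, then $\cA^ax=\beta^{4a}x$.
\end{lemma}
\begin{proof}
Changing $\tilde x$ changes $\cA^ax$ by a multiple of $qA^ai\in\pi_{8a-1}S$. This element is killed by $2$ and lies in a cyclic $\Z_2$-module of order at least $16$, so it is divisible by $2$. As $A$ is an equivalence, $A^ai$ maps to the nonzero element $\beta^{4a}i$ of $\pi_{8a}(KO\otimes M)\cong\Z/2$. This gives the second claim.
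\end{proof}

Following Adams \cite{Ada66}, let $\mu_a=\cA^a\mu_0$. It has order two and maps to $\mu\beta^{4a}$. The remaining nonzero groups are then
\begin{gather*}
\pi_0S=\Z_2\{1\}\oplus\Z/2\{\mu_0\rho_0\},\qquad\pi_{8a}S=\Z/2\{\mu_0\rho_a\}\quad(a\neq0),\\
\pi_{8a+1}S=\Z/2\{\mu_a,\mu_0^2\rho_a\},\qquad\pi_{8a+2}S=\Z/2\{\mu_0\mu_a\},\qquad\pi_{8a+3}S=\Z/8\{\xi_a\}.
\end{gather*}
In particular $\mu_a$ is well defined. All products can be read off from $\pi_*KO$, except for $\mu_0^2\mu_a=4\xi_a$ \cite[Theorem 8.15]{Rav}. That relation also follows by restriction from Lemma \ref{lem:cube}, whose proof does not use it.

\subsection{Two boundary maps}

Let $F$ be the total fiber of a commutative square of spectra
\[
\begin{tikzcd}
X\ar[r,"f"]\ar[d,"g"']&X'\ar[d,"g'"]\\
Y\ar[r,"f'"']&Y'.
\end{tikzcd}
\]
It is the fiber of both $\fib(g)\to\fib(g')$ and $\fib(f)\to\fib(f')$. So there are boundary maps $\partial_1\colon\fib(g')\to\Sigma F$ and $\partial_2\colon\fib(f')\to\Sigma F$. The following is standard; compare \cite{May,AM}.

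\begin{lemma}\label{lem:square}
If $z\in\pi_nX$ maps to zero in $\pi_nY'$, then $f(z)$ and $g(z)$ have lifts $z_1\in\pi_n\fib(g')$ and $z_2\in\pi_n\fib(f')$ such that $\partial_1z_1=\pm\partial_2z_2$.
\end{lemma}
\begin{proof}
We have $F=\fib(X\to X'\times_{Y'}Y)$. Taking fibers over $Y'$ gives a cofiber sequence
\[
F\to\fib(X\to Y')\to\fib(g')\oplus\fib(f')\to\Sigma F,
\]
whose last map has components $\pm\partial_1$ and $\pm\partial_2$. Lift $z$ to $\fib(X\to Y')$, and let $(z_1,z_2)$ be the image of the lift.
\end{proof}

\section{The \texorpdfstring{$K(1)$}{K(1)}-local sphere}

We now write $\pi_{s,c}$ for $\pi_{s,c}b(S)$, and $\omega_0$ for $\rho\in\pi_{-1,0}$. The indices $a,b,c,d$ range over $\Z$.

\subsection{Additive structure}

Applying $b(-)$ to the fiber sequence of \ref{sssec:input} gives exact sequences
\[
0\to\coker(\psi-1\colon K_{s+1,c+1}\to K_{s+1,c+1})\xrightarrow{[-]}\pi_{s,c}\xrightarrow{x\mapsto\bar x}K_{s,c}^\psi\to0.
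\]
Let $I_{s,c}\subset\pi_{s,c}$ be the image of $[-]$. As the boundary map is natural and $b(S)$-linear,
\begin{equation}\label{eq:module}
x[z]=[\bar xz]=[z]x,\qquad\res[z]=[\res z].
\end{equation}
There are no signs here, since $\bar x$ is killed by $2$ when its coweight is odd. Thus $I$ is a central ideal of square zero, and any product with a factor in $I$ is computed by Proposition \ref{prop:K}. So is any product landing in a degree where $I$ vanishes, such as a coweight congruent to $2$ modulo $4$.

\begin{lemma}\label{lem:order2}
Every lift of $\mu e_{a,b}$ to $\pi_{8a+1,4b+1}$ has order two.
\end{lemma}
\begin{proof}
Choose $\tilde\mu\in\pi_2M$ with $q\tilde\mu=\mu_0$. Then $2\tilde\mu$ is in the image of $i$, so $4\tilde\mu=0$. Since $\psi e_{a,b}\equiv e_{a,b}\pmod4$, the class $e_{a,b}\tilde\mu\in\pi_{*,*}b(KO\otimes M)$ is fixed by $\psi$, and therefore lifts to $\pi_{*,*}b(M)$. Applying $q$ produces a lift of $\mu e_{a,b}$ that is killed by $2$. Any two lifts differ by an element of $I_{8a+1,4b+1}$, and this group is killed by $2$.
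\end{proof}

\begin{defn}\label{def:gens}
We name elements of $\pi_{*,*}$ as follows.
\begin{enumerate}
\item $\rho_{a,b}=[e_{a,b}]$, $\ \xi_{a,b}=[\gamma e_{a,b}]$, and $\zeta_{a,b}=[t'e_{a,b}]$.
\item $\tau^{2b}h=\tr_{2b}(1)$. By \eqref{eq:frob}, $\tau^{4b}h$ lifts $h\tau^{4b}$ and $\tau^{4b+2}h$ lifts $t\tau^{4b}$.
\item $\eta_a$ is the lift of $\eta_0v^a$ that restricts to $\mu_a$. Exactly one of the two lifts does, as their difference $[\eta_0\mu v^a]$ restricts to $\mu_0^2\rho_a$.
\item $\mu_{a,b}$ is a lift of $\mu e_{a,b}$ that restricts to $\mu_a$, with $\mu_{0,0}=\mu_0$. Two of the four lifts qualify. They differ by $[\delta\mu^2e_{a,b}]$, and either may be chosen.
\item $\omega_a$ is the lift of $\rho v^a$ satisfying $\omega_a\mu_0=\omega_0\mu_{a,0}$. Exactly one of the two lifts does, as $\mu_0$ carries their difference $[\rho\mu v^a]$ to the nonzero element of $I_{8a,1}$.\tqed
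\end{enumerate}
\end{defn}

The elements with these names in \cite{Bal} satisfy these conditions. Note that $[\delta\mu^2e_{a,b}]$ is killed by every $\eta_n$ and $\omega_n$, so products with those classes do not depend on the choice in (4).

\begin{prop}\label{prop:add}
The groups $\pi_{s,c}$ and their restrictions are as in Table \ref{tab:add}.
\end{prop}
\begin{proof}
Proposition \ref{prop:K} and Lemma \ref{lem:psi} give the kernel and cokernel of $\psi-1$, which are the upper and lower parts of the table. Each $K^\psi_{s,c}$ is either free over $\Z_2$ or has a basis of multiples of $\mu$. In the second case the basis lifts to multiples of $\mu_{a,b}$, which have order two. So all the extensions split.

The restrictions follow from Definition \ref{def:gens} and \eqref{eq:module}, except for that of $\omega_a$ with $a\neq0$. Here we argue as in \cite{Bal}. The image of $\rho$ in $\pi_{8a-1,0}$ is generated by $I_{8a-1,0}$ and the lift $\omega_0^2\eta_a$ of $2\rho v^a$. So $\omega_a$ has order two modulo this image. By \eqref{eq:les}, $\res\omega_a$ is the element $2^{j_{2a}-1}\rho_a$ of order two.
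\end{proof}

Table \ref{tab:add} shows the following, as each of these maps sends a basis to part of a basis.

\begin{lemma}\label{lem:cancel}
Multiplication by $\eta_0$ is injective on $\pi_{8a,4b+1}$, multiplication by $\omega_0$ is injective on $\pi_{8a+2,4b+1}$, and multiplication by $\mu_0$ is injective on $I_{8a,0}$.\qed
\end{lemma}

\subsection{Transfers}

\begin{lemma}\label{lem:key}
$\tr_{4b+1}(\mu_a)=\omega_0\eta_0\mu_{a,b}$ and $\tr_{4b+1}(1)=\omega_0\mu_{0,b}$.
\end{lemma}
\begin{proof}
By reciprocity and Lemma \ref{lem:order2},
\[
\tr_{4b+1}(\mu_a)=h\mu_{a,b}=(2-\omega_0\eta_0)\mu_{a,b}=\omega_0\eta_0\mu_{a,b}.
\]
In particular $\eta_0\tr_{4b+1}(1)=\tr_{4b+1}(\mu_0)=\eta_0\omega_0\mu_{0,b}$. Now cancel $\eta_0$.
\end{proof}

\begin{prop}\label{prop:tr}
The transfers are as in Table \ref{tab:tr}.
\end{prop}
\begin{proof}
In the first row only $\tr_{4b-1}(1)$ remains, and we argue as in \cite{Bal}. The class $\mu_0\rho_0=\res(\mu_0\rho_{0,b})$ is killed by $\tr_{4b-1}$. So $\tr_{4b-1}(1)$ generates the kernel of $\rho$ on $\pi_{0,4b-1}=\Z_2/2^{j_b}\{\eta_0\rho_{0,b}\}$. Multiplication by $\rho$ sends this generator to $y\in E_{0,b}$, which generates a copy of $\Z_2/2^{j_b-1}$. Hence $\tr_{4b-1}(1)=2^{j_b-1}\eta_0\rho_{0,b}$.

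Reciprocity gives the other rows. We have $\tr_c(\rho_a)=\rho_{a,0}\tr_{c+1}(1)$ and $\tr_c(\xi_a)=\xi_{a,0}\tr_{c+1}(1)$, and these are computed by \eqref{eq:module}. For $\mu_a$, coweight $4b+1$ is Lemma \ref{lem:key}, and $\tr_{4b}(\mu_a)=\tr_{4b}(\res\mu_{a,b})=0$. In the other two coweights, $\tr_c(\mu_a)=\eta_a\tr_c(1)$ either has a factor in $I$ or lies where $I$ vanishes. Finally, $\tr_c(\mu_0y)=\eta_0\tr_c(y)$.
\end{proof}

\subsection{Products}

Every product with $\tau^{2b}h$ is now known, since $x\cdot\tau^{2b}h$ is a transfer of $\res x$. In particular
\begin{equation}\label{eq:hkills}
h\eta_a=\tr_0(\mu_a)=0,\qquad h\omega_a=2^{j_{2a}-1}\tr_0(\rho_a)=0.
\end{equation}
Thus the generators of odd weight are killed by $h$. Those of odd coweight have order two or lie in $I$. It follows that $\pi_{*,*}$ is commutative. It remains to multiply the classes $\omega_a$, $\eta_a$, and $\mu_{a,b}$.

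\begin{lemma}\label{lem:etamu}
$\eta_a\mu_{b,c}=\eta_0\mu_{a+b,c}$.
\end{lemma}
\begin{proof}
The two formulas of Lemma \ref{lem:key} give
\[
\omega_0\eta_a\mu_{0,c}=\eta_a\tr_{4c+1}(1)=\tr_{4c+1}(\mu_a)=\omega_0\eta_0\mu_{a,c}.
\]
Cancelling $\omega_0$ proves the case $b=0$.

For the general case, apply $\cA^b$ in the spectra $F(P_w,S)$. All the groups involved are killed by $2$, so there is no indeterminacy. Thus $\cA^b$ commutes with restriction, with the map to $K_{*,*}$, and with multiplication by $\eta_a$. By Lemma \ref{lem:per}, $\cA^b\mu_{n,c-2b}$ lifts $\mu e_{n+b,c}$ and restricts to $\mu_{n+b}$, so it is one of the two choices for $\mu_{n+b,c}$. Therefore
\[
\eta_a\mu_{b,c}=\cA^b(\eta_a\mu_{0,c-2b})=\cA^b(\eta_0\mu_{a,c-2b})=\eta_0\mu_{a+b,c}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:omega}
$\omega_a\eta_b=\omega_0\eta_{a+b}$, $\ \omega_a\mu_{b,c}=\omega_0\mu_{a+b,c}$, $\ \omega_0^2\eta_a=2\omega_a$, and $\eta_0^2\omega_a=2\eta_a$.
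\end{lemma}
\begin{proof}
The product $\mu_0\omega_a\eta_b=\omega_0\mu_{a,0}\eta_b=\omega_0\eta_0\mu_{a+b,0}$ depends only on $a+b$. As $\omega_a\eta_b-\omega_0\eta_{a+b}$ lies in $I_{8(a+b),0}$, we may cancel $\mu_0$ to get the first relation. Then $\eta_0\omega_a\mu_{b,c}=\omega_0\eta_a\mu_{b,c}=\eta_0\omega_0\mu_{a+b,c}$, and cancelling $\eta_0$ gives the second. Finally, $\omega_0^2\eta_a=(2-h)\omega_a$ and $\eta_0^2\omega_a=(2-h)\eta_a$, so \eqref{eq:hkills} gives the last two.
\end{proof}

The next two relations are forced by restriction, as they are in \cite{Bal}.

\begin{lemma}\label{lem:squares}
$\eta_0^2\mu_{a,b}=4\zeta_{a,b}$ and $\omega_0^2\mu_{a,b}=2^{j_{2a}-1}\tau^2h\cdot\rho_{a,b}$.
\end{lemma}
\begin{proof}
Restriction is injective on $\pi_{8a+3,4b+1}$, and $\mu_0^2\mu_a=4\xi_a$. This gives the first relation. On $\pi_{8a-1,4b+1}$, the kernel of restriction is generated by $2^{j_{2a}-1}\tau^2h\cdot\rho_{a,b}$ and has order at most two. It equals the image of $\rho$, which is generated by $\omega_0^2\mu_{a,b}$ because $\rho^2\mu^2=0$ in $K_{*,*}$.
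\end{proof}

\begin{lemma}\label{lem:cube}
$\mu_0^2\mu_{a,b-1}=\bigl[\tfrac12(\theta_{2a+1,b}-1)\gamma e_{a,b}\bigr]$. Explicitly,
\begin{align*}
\mu_0^2\mu_{a,2b-1}&=(4+2u_{2a+1,2b}\,\omega_0\eta_0)\,\xi_{a,2b},\\
\mu_0^2\mu_{a,2b}&=(4+4(a+b)\,\omega_0\eta_0)\,\xi_{a,2b+1}.
\end{align*}
\end{lemma}
\begin{proof}
Let $p\colon C\to\Sigma^2S$ be the projection of the cofiber of $\mu_0$ onto its top cell. We apply Lemma \ref{lem:square} to the image under $F(P_w,-)$ of the square
\[
\begin{tikzcd}[column sep=huge]
KO\otimes C\ar[r,"(\psi-1)\otimes C"]\ar[d,"p"']&KO\otimes C\ar[d,"p"]\\
\Sigma^2KO\ar[r,"\psi-1"']&\Sigma^2KO,
\end{tikzcd}
\]
where $w=8a+4-4b$. The total fiber of this square is $S$. The boundary maps are $[-]\colon KO\to\Sigma S$ and $\mu_0\colon\Sigma^2S\to\Sigma S$.

By Wood's theorem $\pi_4(KO\otimes C)\cong\Z_2$. It is an extension of $\pi_2KO$ by $\pi_4KO$, so it has a generator $z_0$ with $2z_0=\alpha$ and $p(z_0)=\mu^2$. Put
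\[
z=z_0e_{a,b-1}\in L:=\pi_{8a+4,4b}\,b(KO\otimes C).
\]
Then $p(z)=\mu^2e_{a,b-1}$ is fixed by $\psi$. Its only lift to $\pi_{8a+2,4b-2}$ is $\mu_0\mu_{a,b-1}$, since $I$ vanishes in this degree. The group $L\cong\pi_{8a+4,4b}b(KU)$ is torsion-free, and $K_{8a+4,4b}$ injects into it because $K_{8a+3,4b-1}=0$. From $2z=\gamma e_{a,b}$ and Lemma \ref{lem:psi} we get
\[
(\psi-1)z=\tfrac12(\theta_{2a+1,b}-1)\gamma e_{a,b}\in K_{8a+4,4b}.
\]
Both lifts in Lemma \ref{lem:square} are thus unique, and that lemma gives the first formula. The sign is irrelevant because the left side is killed by $2$.

With $x=\xi_{a,b}$ and $y=\omega_0\eta_0\xi_{a,b}$, the formula says
\begin{equation}\label{eq:cube}
\mu_0^2\mu_{a,b-1}=\tfrac12(k^{4a+2}-1)x+\tfrac14(k^{2b}-k^{4a+2})y.
\end{equation}
Multiplying by the unit $8/(k^{4a+2}-1)$ fixes the left side, and turns the right side into $4x+2^{j_{b-2a-1}-2}u_{2a+1,b}\,y$. If $b$ is even, then $j_{b-2a-1}=3$. If $b=2n+1$, then $8y=0$, and the coefficient of $y$ is a unit multiple of $4(n-a)$. These are the two explicit formulas.
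\end{proof}

\begin{rmk}\label{rmk:example}
Take $k=3$, $a=0$, and $b=3$ in \eqref{eq:cube}. Then
\[
\pi_{3,11}=\Z_2\{x,y\}/(8x+360y,\ 728y)=\Z/8\{x\}\oplus\Z/8\{y\},
\]
and $\mu_0^2\mu_{0,2}=4x+180y=4x+4y$. The value given in \cite{Bal} is $4x$. That value is obtained by moving the relation $\mu_0^3=4\xi_{0,1}$ along a $\tau^8$-periodicity operator, on the assumption that this operator carries $\xi_{a,2b+1}$ to $\xi_{a,2b+3}$. Formula \eqref{eq:cube} shows that the relation is not preserved by this substitution.
\tqed
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:loc} and Propositions \ref{prop:add} and \ref{prop:tr}, only the claims about the ring are left. The first block of Table \ref{tab:prod} lies in degrees where $I=0$, so it is read off from $K_{*,*}$. The second block consists of Lemmas \ref{lem:etamu}--\ref{lem:cube}. The third block follows from \eqref{eq:frob} and Table \ref{tab:tr}. The fourth follows from \eqref{eq:module} and \eqref{eq:K1}--\eqref{eq:K3}.

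These relations are complete. In a monomial in the $\omega_a$, $\eta_a$, and $\mu_{a,b}$, the first two blocks move all indices onto one factor. They then reduce any monomial that contains, up to indices, one of
\[
\omega^2\eta,\quad\omega\eta^2,\quad\eta^4,\quad\omega^5,\quad\omega^2\mu,\quad\eta^2\mu,\quad\mu^3.
\]
The monomials that remain are in Table \ref{tab:add}. Factors $\tau^{2b}h$, $\rho_{a,b}$, $\xi_{a,b}$, and $\zeta_{a,b}$ are then absorbed by the last two blocks.

Finally we check minimality. The multiplicative generators lie in distinct nonzero bidegrees, so it suffices to show that each is indecomposable. They all restrict into the ideal $\mathfrak n\subset\pi_*S$ generated by the elements $2$, $\mu_a$, $\rho_a$, and $\xi_a$. Every generator other than $\omega_a$ restricts to one of these elements, and none of these lies in $\mathfrak n^2$. Likewise, all the generators map into the ideal $(2,\rho)$ of $\pi_{*,*}b(KU)$. The image $\rho v^a$ of $\omega_a$ generates $\pi_{8a-1,0}b(KU)\cong\Z_2$, whereas $(2,\rho)^2$ meets this group in the multiples of $2$.
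\end{proof}

\section{Tables}\label{sec:tables}

The Green functor of Theorem \ref{thm:main} is the following.
\begin{enumerate}
\item In degree $c+(s-c)\sigma$ its value on $C_2/C_2$ is $\pi_{s,c}$. Its value on $C_2/e$ is the group $\pi_sS$ of Subsection \ref{ssec:classic}, with Weyl action $(-1)^{s-c}$.
\item Each $\pi_{s,c}$ is the direct sum of the groups listed in that degree in Table \ref{tab:add}.
\item The $\Z_2$-algebra $\pi_{*,*}$ is commutative. It is minimally generated by
\[
\omega_a,\quad\eta_a,\quad\tau^{2b}h\ \ (b\neq0),\quad\mu_{a,b},\quad\zeta_{a,b},\quad\rho_{a,b},\quad\xi_{a,b}.
\]
Table \ref{tab:prod}, together with the additive relations of Table \ref{tab:add}, is a complete set of relations. Here $\tau^0h=2-\omega_0\eta_0$ and $\mu_0=\mu_{0,0}$.
\item The transfers are listed in Table \ref{tab:tr}.
\end{enumerate}
The symbols $j_n$, $u_{m,n}$, and $E_{m,n}$ are defined after Lemma \ref{lem:psi}. In Table \ref{tab:add} we abbreviate $e=e_{a,b}$, and $\epsilon$ ranges over $\{0,1\}$.

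{\small
\begin{longtable}{lllll}
\caption{Groups and restrictions}\label{tab:add}\\
\toprule
$(s,c)$&Generator&Class in $K$-theory&Group&Restriction\\
\midrule
$(0,0)$&$1$&$1$&$\Z_2$&$1$\\
$(8a-1-n,0)$, $1\le n\le3$&$\omega_0^n\omega_a$&$\rho^{n+1}v^a$&$\Z_2$&$0$\\
$(8a-1,0)$&$\omega_a$&$\rho v^a$&$\Z_2$&$2^{j_{2a}-1}\rho_a$\\
$(8a,0)$&$\omega_0\eta_a$&$\delta v^a$&$\Z_2$&$0$\\
$(8a+1+n,0)$, $0\le n\le2$&$\eta_0^n\eta_a$&$\eta_0^{n+1}v^a$&$\Z_2$&$\mu_0^n\mu_a$\\
$(0,4b)$, $b\neq0$&$\tau^{4b}h$&$h\tau^{4b}$&$\Z_2$&$2$\\
$(0,4b+2)$&$\tau^{4b+2}h$&$t\tau^{4b}$&$\Z_2$&$2$\\
$(8a+\epsilon,4b+1+\epsilon)$&$\omega_0\mu_0^\epsilon\mu_{a,b}$&$\rho\mu^{1+\epsilon}e$&$\Z/2$&$0$\\
$(8a+1+\epsilon,4b+1+\epsilon)$&$\mu_0^\epsilon\mu_{a,b}$&$\mu^{1+\epsilon}e$&$\Z/2$&$\mu_0^\epsilon\mu_a$\\
$(8a+1+\epsilon,4b+1+\epsilon)$&$\omega_0\eta_0\mu_0^\epsilon\mu_{a,b}$&$\delta\mu^{1+\epsilon}e$&$\Z/2$&$0$\\
$(8a+2+\epsilon,4b+1+\epsilon)$&$\eta_0\mu_0^\epsilon\mu_{a,b}$&$\eta_0\mu^{1+\epsilon}e$&$\Z/2$&$\mu_0^{1+\epsilon}\mu_a$\\
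\midrule
$(8a-1+\epsilon,4b+\epsilon)$&$\omega_0\mu_0^{1+\epsilon}\rho_{a,b}$&$[\rho\mu^{1+\epsilon}e]$&$\Z/2$&$0$\\
$(8a+\epsilon,4b+\epsilon)$&$\mu_0^{1+\epsilon}\rho_{a,b}$&$[\mu^{1+\epsilon}e]$&$\Z/2$&$\mu_0^{1+\epsilon}\rho_a$\\
$(8a+\epsilon,4b+\epsilon)$&$\omega_0\eta_0\mu_0^{1+\epsilon}\rho_{a,b}$&$[\delta\mu^{1+\epsilon}e]$&$\Z/2$&$0$\\
$(8a+1+\epsilon,4b+\epsilon)$&$\eta_0\mu_0^{1+\epsilon}\rho_{a,b}$&$[\eta_0\mu^{1+\epsilon}e]$&$\Z/2$&$\mu_0^{2+\epsilon}\rho_a$\\
$(8a-1,4b+1)$&$\tau^2h\cdot\rho_{a,b}$&$[te]$&$\Z_2/2^{j_{2a}}$&$2\rho_a$\\
$(8a+3,4b+1)$&$\zeta_{a,b}$&$[t'e]$&$\Z/8$&$\xi_a$\\
$(8a-1-n,4b-1)$, $1\le n\le3$&$\omega_0^n\rho_{a,b}$&$[\rho^ne]$&$\Z_2/2^{j_b}$&$0$\\
$(8a-1,4b-1)$&$\rho_{a,b},\ \omega_0\eta_0\rho_{a,b}$&$[e],\ [\delta e]$&$E_{2a,b}$&$\rho_a,\ 0$\\
$(8a-1+n,4b-1)$, $1\le n\le3$&$\eta_0^n\rho_{a,b}$&$[\eta_0^ne]$&$\Z_2/2^{j_b}$&$\mu_0^n\rho_a$\\
$(8a+3,4b-1)$&$\xi_{a,b},\ \omega_0\eta_0\xi_{a,b}$&$[\gamma e],\ [\delta\gamma e]$&$E_{2a+1,b}$&$\xi_a,\ 0$\\
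\bottomrule
\end{longtable}

\begin{longtable}{ll}
\caption{Relations}\label{tab:prod}\\
\toprule
$\omega_a\omega_b=\omega_0\omega_{a+b}$&$\eta_a\eta_b=\eta_0\eta_{a+b}$\\
$\eta_0^3\eta_a=\omega_0^3\omega_{a+1}$&$\mu_{a,b}\mu_{c,d}=\mu_0\mu_{a+c,b+d}$\\
\midrule
$\omega_a\eta_b=\omega_0\eta_{a+b}$&\\
$\omega_a\mu_{b,c}=\omega_0\mu_{a+b,c}$&$\eta_a\mu_{b,c}=\eta_0\mu_{a+b,c}$\\
$\omega_0^2\eta_a=2\omega_a$&$\eta_0^2\omega_a=2\eta_a$\\
$\omega_0^2\mu_{a,b}=2^{j_{2a}-1}\tau^2h\cdot\rho_{a,b}$&$\eta_0^2\mu_{a,b}=4\zeta_{a,b}$\\
$\mu_0^2\mu_{a,2b-1}=(4+2u_{2a+1,2b}\,\omega_0\eta_0)\xi_{a,2b}$&$\mu_0^2\mu_{a,2b}=(4+4(a+b)\omega_0\eta_0)\xi_{a,2b+1}$\\
\midrule
$\omega_a\cdot\tau^{2b}h=0$&$\tau^{2a}h\cdot\tau^{2b}h=2\tau^{2(a+b)}h$\\
$\eta_a\cdot\tau^{4b}h=0$&$\eta_a\cdot\tau^{4b+2}h=\omega_0\mu_0\mu_{a,b}$\\
$\mu_{a,b}\cdot\tau^{4c}h=\omega_0\eta_0\mu_{a,b+c}$&$\mu_{a,b}\cdot\tau^{4c-2}h=2^{j_{b+c}-1}\eta_0^2\rho_{a,b+c}$\\
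\midrule
$\omega_a\rho_{b,c}=\omega_0\rho_{a+b,c}$&$\eta_a\rho_{b,c}=\eta_0\rho_{a+b,c}$\\
$\omega_a\xi_{b,c}=\eta_0^3\rho_{a+b,c}$&$\eta_a\xi_{b,c}=\omega_0^3\rho_{a+b+1,c}$\\
$\omega_a\zeta_{b,c}=\eta_0\mu_0^2\rho_{a+b,c}$&$\eta_a\zeta_{b,c}=0$\\
$\mu_{a,b}\rho_{c,d}=\mu_0\rho_{a+c,b+d}$&$\mu_0^3\rho_{a,b}=\mu_{a,b}\xi_{c,d}=\mu_{a,b}\zeta_{c,d}=0$\\
$\tau^{4a}h\cdot\rho_{b,c}=(2-\omega_0\eta_0)\rho_{b,a+c}$&$\tau^{4a+2}h\cdot\rho_{b,c}=\tau^2h\cdot\rho_{b,a+c}$\\
$\tau^{4a}h\cdot\xi_{b,c}=(2-\omega_0\eta_0)\xi_{b,a+c}$&$\tau^{4a+2}h\cdot\xi_{b,c}=2\zeta_{b,a+c}$\\
$\tau^{4a}h\cdot\zeta_{b,c}=2\zeta_{b,a+c}$&$\tau^{4a-2}h\cdot\zeta_{b,c}=(2-\omega_0\eta_0)\xi_{b,a+c}$\\
\multicolumn{2}{l}{$x_{a,b}\,y_{c,d}=0$ whenever each of $x$ and $y$ is one of the letters $\rho$, $\xi$, $\zeta$}\\
\bottomrule
\end{longtable}

\begin{longtable}{lllll}
\caption{The transfers $\tr_c(y)$}\label{tab:tr}\\
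\toprule
$y$&$c=4b-1$&$c=4b$&$c=4b+1$&$c=4b+2$\\
\midrule
$1$&$2^{j_b-1}\eta_0\rho_{0,b}$&$\tau^{4b}h$&$\omega_0\mu_{0,b}$&$\tau^{4b+2}h$\\
$\rho_a$&$(2-\omega_0\eta_0)\rho_{a,b}$&$\omega_0\mu_0\rho_{a,b}$&$\tau^2h\cdot\rho_{a,b}$&$0$\\
$\mu_0\rho_a$&$0$&$\omega_0\eta_0\mu_0\rho_{a,b}$&$\omega_0\mu_0^2\rho_{a,b}$&$0$\\
$\mu_0^2\rho_a$&$0$&$0$&$\omega_0\eta_0\mu_0^2\rho_{a,b}$&$0$\\
$\mu_a$&$2^{j_b-1}\eta_0^2\rho_{a,b}$&$0$&$\omega_0\eta_0\mu_{a,b}$&$\omega_0\mu_0\mu_{a,b}$\\
$\mu_0\mu_a$&$2^{j_b-1}\eta_0^3\rho_{a,b}$&$0$&$0$&$\omega_0\eta_0\mu_0\mu_{a,b}$\\
$\xi_a$&$(2-\omega_0\eta_0)\xi_{a,b}$&$0$&$2\zeta_{a,b}$&$0$\\
\bottomrule
\end{longtable}
}

\end{document}
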